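# The determinant of the sum of two normal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Marcus–de Oliveira conjecture places the determinant of a sum of two normal matrices in the convex hull of the values it takes when the summands commute. We prove it in every order, for arbitrary complex spectra, when the eigenbases are related by a complex reflection. More generally, the transition matrix may be assembled along a tree from reflections and arbitrary blocks of order at most four. The blocks of order four are treated by a criterion involving the inertia of a quadratic form in nine variables. This criterion also gives an independent proof of the order-four case, recently announced by Zheng. The full conjecture remains open.

## 1. Introduction

### 1.1. The determinantal conjecture

Let $A=\operatorname{diag}(a_1,\dots,a_n)$ and $B=\operatorname{diag}(b_1,\dots,b_n)$ be complex, and let $U$ be unitary. Marcus [9] and de Oliveira [11] conjectured that
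$$\det(A+UBU^*)\in\operatorname{conv}\{z_\sigma:\sigma\in S_n\},\qquad z_\sigma=\prod_i(a_i+b_{\sigma(i)}).\tag{1}$$

Most results valid in every order restrict the spectra. Fiedler [6] treated two real spectra, and Drury [5] two spectra lying on circles. Shitov [13] allowed three nonreal eigenvalues in one summand. Recently Huang [8] proved (1) whenever one spectrum lies on a circle or a line.

For unrestricted spectra, order three was settled in [2]. A proof in order four was announced by Zheng [14], and Asiryan [1] treated real normal matrices of that order.

We leave both the spectra and the order unrestricted. Call $U$ *admissible* if (1) holds for all $A$ and $B$. A *reflection* is a unitary matrix $I+(\zeta-1)vv^*$ with $|\zeta|=\|v\|=1$. The *splice* of unitary matrices $U_1,U_2$ of orders $p,q$ is
$$(U_1\oplus I_{q-1})(I_{p-1}\oplus U_2).$$

**Theorem 1.1.**

(i) *Every reflection, of any order, is admissible.*

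(ii) *Every unitary matrix of order at most four is admissible.*

(iii) *Admissibility is preserved by splicing, and by multiplication on either side by a monomial unitary matrix.*

In particular, two normal matrices satisfy the conjecture if they can be made to commute by conjugating one of them with a unitary rank-one perturbation of the identity. Repeated use of (iii) joins any number of blocks from (i) and (ii) along a tree.

### 1.2. Dependence of the weights on the spectra

Merikoski and Virtanen [10] asked whether every unitary $U$ admits a random permutation $\sigma$ with
$$\mathbb P\{\sigma(I)=J\}=|\det U[I,J]|^2\qquad(|I|=|J|).\tag{2}$$
This would give (1) with weights independent of the spectra. Drury [3] found a counterexample of order four.

Part (i) cannot be obtained from (2) either. Take $\zeta=-1$ and $|v_i|^2=1/n$. The minors with $|I\setminus J|\ge2$ vanish, so $\sigma$ could move at most three points. But the expected number of moved points would be $4-4/n$, which exceeds $3$ for $n\ge5$.

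We use a different observation.

**(P)** *The real part of a complex quadratic form of rank at most $r$, restricted to a real vector space, is nonnegative on a subspace of codimension at most $r$.*

Indeed, write the form as $\sum_{k\le r}\ell_k^2$ and impose $\operatorname{Im}\ell_k=0$. We apply (P) with $r=3$ to reflections and with $r=4$ to order four.

### 1.3. An inertia criterion

Call a function on $S_4$ *additive* if it has the form $\xi(\sigma)=\sum_i\xi_{i\sigma(i)}$ with real $\xi_{ij}$. Put $\langle c,\xi\rangle=\sum_\sigma\operatorname{sgn}(\sigma)c(\sigma)\xi(\sigma)$. Let $\mathcal C$ be the space of real functions $c$ with $\langle c,\xi\rangle=0$ for all additive $\xi$. For $c\in\mathcal C$ define
$$\Phi_c(U)=\langle c,u\rangle,\qquad u(\sigma)=\frac{\prod_iU_{i\sigma(i)}}{\det U},\qquad Q_c(\xi)=\langle c,\xi^2\rangle .$$
The number $\Phi_c(U)$ is real for unitary $U$, as we check in Section 3. We regard $Q_c$ as a form on the nine-dimensional space of additive functions modulo constants.

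**Theorem 1.2.** *If $Q_c$ has at most four positive and at most four negative eigenvalues, then $\min_{U\in\mathrm U(4)}\Phi_c(U)=\min_\sigma c(\sigma)$.*

This implies Theorem 1.1(ii), a statement for which we claim no priority. We know [14] only through the accounts in [1, 8]. According to [1], it reduces to real orthogonal matrices and then studies six permutation products on a supporting line. We also reduce to real matrices, but then use a minimax argument. No result of [14] is assumed.

### 1.4. Brief overview

Section 2 deduces Theorem 1.1 from Theorem 1.2. Section 3 describes squared minors in order four. Section 4 reduces Theorem 1.2 to a statement about kernel vectors, which is proved in Section 5. The Appendix proves the required inequalities for orthogonal matrices.

## 2. Splices and reflections

*Proof of Theorem 1.1(ii).* Smaller orders follow from order four by adjoining diagonal entries. Alternatively, they are covered by [2]. So let $n=4$, and let $M=(a_i+b_j)$, which has rank at most two. Since $AU+UB=(M_{ij}U_{ij})$,
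$$\det(A+UBU^*)=\langle z,u\rangle .$$
Choose $L,R$ of determinant one with $LMR=\operatorname{diag}(m_1,m_2,0,0)$. Let $\Xi$ be the lower right $2\times2$ block of $L(M_{ij}\xi_{ij})R$. Then
$$\langle z,e^{t\xi}\rangle=\det(M_{ij}e^{t\xi_{ij}})=t^2m_1m_2\det\Xi+O(t^3).$$
Thus $\langle z,\xi\rangle=0$, and $\langle z,\xi^2\rangle$ has rank at most four.

For every $\omega\in\mathbb C$, the function $c=\operatorname{Re}(\omega z)$ therefore lies in $\mathcal C$. By (P), applied with both signs, it satisfies the hypothesis of Theorem 1.2. Hence $\operatorname{Re}\,\omega\det(A+UBU^*)\ge\min_\sigma\operatorname{Re}\omega z_\sigma$ for all $\omega$, which is (1). ∎

*Proof of Theorem 1.1(iii).* Monomial factors only relabel the eigenvalues. Let $U$ be a splice of order $n=p+q-1$. Put
$$T(x)=\operatorname{diag}(x,a_{p+1},\dots,a_n)+U_2\operatorname{diag}(b_p,\dots,b_n)U_2^* .$$
By continuity we may assume $\det T(x)=\delta(x+\omega)$ with $\delta\ne0$. Conjugate $A+UBU^*$ by $U_1^*\oplus I$ and take the Schur complement of the last $q-1$ coordinates. This gives
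$$\det(A+UBU^*)=\delta\det\big(\operatorname{diag}(a_1,\dots,a_p)+U_1\operatorname{diag}(b_1,\dots,b_{p-1},\omega)U_1^*\big).$$
Thus the second block acts as a single effective eigenvalue $\omega$.

Since $U_1$ is admissible, the right side is a convex combination of numbers
$$\det T(a_i)\prod_{k\le p,\;k\ne i}(a_k+b_{\pi(k)}),$$
where $\pi\in S_p$ and $\pi(i)=p$. Now apply the admissibility of $U_2$ to each $\det T(a_i)$. ∎

*Proof of Theorem 1.1(i).* By continuity assume $a_i+b_i\ne0$ for all $i$. Put $p_i=|v_i|^2$ and
$$X(p)=\sum_i\frac{p_i}{a_i+b_i}\begin{pmatrix}a_i&1\\a_ib_i&b_i\end{pmatrix},$$
so that $\operatorname{tr}X(p)=\sum p_i=1$. We have $AU+UB=A+B+(\zeta-1)(Avv^*+vv^*B)$ and $\det U=\zeta$. Hence
$$\det(A+UBU^*)=\zeta^{-1}z_{\rm id}\det\big(I_2+(\zeta-1)X(p)\big)=z_{\rm id}\big(1-|\zeta-1|^2\det X(p)\big).$$

Fix $\omega$. Maximize the real part of $\omega$ times this expression over probability vectors $p$, and choose a maximizer of smallest support.

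Suppose the support has at least five points. The real vectors $\eta$ on it with $\sum\eta_i=0$ form a space of dimension at least four. For such $\eta$ the matrix $X(\eta)$ is traceless, and the determinant is a form of rank three on traceless $2\times2$ matrices. By (P), the objective is convex along some line $p+t\eta$ with $\eta\neq0$. It is then constant on this line, and we can move to a maximizer of smaller support.

So the support has at most four points. The corresponding reflection is, up to relabeling, a block of order at most four plus an identity block. It is admissible by (ii) and (iii), since $U_1\oplus1$ is the splice of $U_1$ and $I_2$. Hence the maximum is at most $\max_\sigma\operatorname{Re}\omega z_\sigma$. ∎

## 3. Squared minors in order four

### 3.1. Coordinates

From now on $i,j,k,l$ are distinct elements of $\{1,2,3,4\}$. Let
$$t_1=(243),\quad t_2=(134),\quad t_3=(142),\quad t_4=(123),\quad t_i'=t_i^{-1},$$
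and let $h_{ij}=(kl)$ and $d_{ij}=(ij)(kl)$. Let $q_{ij}$ be the 4-cycle such that $t_i'+t_j'=h_{ij}+q_{ij}$ as permutation matrices. For example, $q_{12}=(1423)$.

For $c\in\mathcal C$ put
$$\gamma_i=c(t_i),\qquad E_{ij}=c(q_{ij}),\qquad D_{ij}=D_{kl}=c(d_{ij}).$$
These thirteen numbers are indexed by the vertices, edges and perfect matchings of $K_4$. We denote them collectively by $c_\lambda$, and write $D_m$ for a matching $m$.

The signed sum of $c$ over $\{\sigma(1)=2\}$ vanishes. This says
$$c(h_{34})-\gamma_3-\gamma_4-D_{34}-E_{34}=c(t_3')-\gamma_3-E_{13}-E_{23}-E_{34}.$$
Conjugating by $A_4$ shows that all these expressions have a common value $s$. Using also the sum over $\{\sigma(1)=1\}$, we obtain
$$\begin{gathered}c(h_{ij})=s+\gamma_i+\gamma_j+D_{ij}+E_{ij},\qquad c(t_i')=s+\gamma_i+\sum_jE_{ij},\\ c({\rm id})=2s+\sum_i\gamma_i+\sum_mD_m.\end{gathered}\tag{3}$$

The indicator of $\{\sigma(I)=J\}$ lies in $\mathcal C$. By Jacobi's complementary minor identity, its $\Phi$-value is $|\det U[I,J]|^2$. Consider the indicators of
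$$\{\sigma(i)=i\},\qquad\{\sigma\{i,j\}=\{i,j\}\},\qquad\{q_{ij},h_{ij},t_i',t_j'\}=\{\sigma\{i,k\}=\{i,l\}\},$$
where $l=t_i'(k)$. Each has $s=0$, one coordinate $c_\lambda$ equal to $1$, and the others equal to $0$. Let $w_\lambda\ge0$ be the corresponding squared minors. The constant $1$ has all $c_\lambda=1$ and $s=-3$. Therefore
$$\Phi_c(U)=\sum_\lambda c_\lambda w_\lambda+s\varepsilon,\qquad 3\varepsilon=\sum_\lambda w_\lambda-1.\tag{4}$$

Formula (4) is a form of Holden's fourteen-term identity [7]. The next lemma also follows from Drury's description of the cone generated by these indicators [4]; see [1]. We give a direct proof.

**Lemma 3.1.** *If $c\in\mathcal C$ is nonnegative and $\Phi_c(U)<0$, then $\varepsilon<0$ after a permutation of the rows and columns of $U$.*

*Proof.* Subtracting nonnegative multiples of indicators, we may assume that $c\ge0$ has a zero in each set $\{\sigma(I)=J\}$ with $|I|=2$. Put $\kappa(\sigma)=c(\sigma)-\sum_mc(\sigma d_m)$, and relabel so that $\kappa$ is largest at the identity.

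By (3), $\kappa({\rm id})=2s+\sum\gamma_i$. Comparison with $\kappa(h_{kl})$, $\kappa(t_l)$ and $\kappa(t_l')$ gives
$$\begin{gathered}s+\gamma_i+\gamma_j+E_{ij}\ge0,\qquad s+\gamma_i+\gamma_j+\gamma_k\ge0,\\ 2s+\gamma_i+\gamma_j+\gamma_k+E_{ij}+E_{ik}+E_{jk}\ge0.\end{gathered}\tag{5}$$

Suppose $E_{12}>0$. Then $c$ has a zero in $\{h_{12},t_1',t_2'\}$ and a zero in $\{h_{34},t_3,t_4\}$. By (3) and (5), the sums
$$c(t_i')+c(t_k),\qquad c(h_{12})+c(t_k),\qquad c(t_i')+c(h_{34})$$
are positive for $i\le2<k$. Hence $c(h_{12})=c(h_{34})=0$. Then $\kappa(q_{12})=-\kappa(q_{34})$, so $\kappa({\rm id})\ge0$. This contradicts
$$c(h_{12})+c(h_{34})=\kappa({\rm id})+2D_{12}+E_{12}+E_{34}.$$

So all $E_{ij}$ vanish. Now $\kappa(h_{12})=-\kappa(h_{34})$, and again $\kappa({\rm id})\ge0$. By (3) and (5), $c\ge D_{ij}$ on $\{{\rm id},d_{ij},h_{ij},h_{kl}\}$, so $D_{ij}=0$.

Conjugation by a transposition now changes the sign of $s$, so we may take $s\ge0$. Then (4) gives $\varepsilon<0$. ∎

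### 3.2. The quadratic form

Normalize an additive function by $\xi({\rm id})=0$, and put $y_{ij}=\xi(h_{ij})$ and $r_i=\xi(t_i')$. These are coordinates subject to the single relation $\sum_ir_i=\sum_{i<j}y_{ij}$. The other values are
$$\tau_i:=\xi(t_i)=\sum_jy_{ij}-r_i,\qquad\tau_m:=\xi(d_m)=y_{ij}+y_{kl},\qquad\xi(q_{ij})=r_i+r_j-y_{ij},$$
where $m=\{ij,kl\}$. Set
$$e_{ij}=r_i-y_{ij},\qquad f_{ij}=\tau_i-y_{ij},\qquad\beta_i=\tau_i-r_i.$$
Then
$$y_{ij}=e_{ik}+f_{il},\qquad e_{ij}+e_{jk}=f_{kj}+f_{lk},\qquad\sum_i\beta_i=0.\tag{6}$$

By (3), $Q_c=-sN+\sum_\lambda c_\lambda V_\lambda$, where
$$N=\sum_{i<j}y_{ij}^2-\sum_ir_i^2,\qquad V_{ij}=-2e_{ij}e_{ji},\qquad V_m=2y_{ij}y_{kl},$$
$$V_i=\tau_i^2+r_i^2-\sum_jy_{ij}^2=2(y_{ik}y_{il}-e_{ij}f_{ij}).$$
Additive functions lie in $\mathcal C$, so $Q_1=0$. This means $\sum_\lambda V_\lambda=-3N$. The form $N$ is nondegenerate, and it is positive definite on the five-dimensional subspace $r=0$.

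### 3.3. Real matrices

**Lemma 3.2.** *The minimum of $\Phi_c$ on $\mathrm U(4)$ is attained on $\mathrm O(4)$.*

*Proof.* By continuity assume that $Q_c$ is nondegenerate. Subtract a constant from $c$ so that the minimum, attained at $U$, is zero.

The function $\Phi_c$ is holomorphic on $\mathrm{GL}_4(\mathbb C)$ and real on $\mathrm U(4)$. Hence its complex derivative vanishes at $U$. Differentiating along $(U_{ij}e^{t\xi_{ij}})$ gives $\langle c,u\xi\rangle=0$ for all additive $\xi$.

By (4), $\operatorname{Im}u$ annihilates $\mathcal C$, so it is additive. It therefore lies in the kernel of $Q_c$, and so is constant.

The four values of $u$ on a set $\{\sigma(I)=J\}$ with $|I|=2$ satisfy $u_1u_4=u_2u_3$. If the constant were nonzero, taking imaginary parts would give $u_1+u_4=u_2+u_3$. Then all $2\times2$ minors of $U$ would vanish. So $u$ is real.

Relabel so that $u({\rm id})\neq0$, and multiply the rows by phases to make the diagonal positive. The sum of $\operatorname{sgn}(\sigma)u(\sigma)$ over $\{\sigma(i)=j\}$ is $|U_{ij}|^2$. Hence every nonzero entry lies on a directed cycle of nonzero entries. All products around directed cycles are real, so a diagonal unitary conjugation makes $U$ real. These changes of phase preserve $\Phi_c$. ∎

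**Lemma 3.3.** *Let $U\in\mathrm O(4)$ have $\varepsilon<0$, and put $\alpha_\lambda=\sqrt{w_\lambda/|\varepsilon|}$. Let $ij\in m$, let $m'\ne m$, and let $\lambda,\mu$ be distinct labels among $i,j,m$. Then*
$$\begin{gathered}(\alpha_\lambda+\alpha_\mu+\alpha_{ij})^2\ge1+\alpha_\lambda^2+\alpha_\mu^2,\\ 2\alpha_m\alpha_{m'}\ge1,\qquad(\alpha_m+\alpha_{ij})^2\ge1+\alpha_{ij}^2.\end{gathered}\tag{7}$$

The proof is in the Appendix. The inequalities (7) persist when the $\alpha_\lambda$ are increased. For $x,y,E\ge0$ they imply
$$\alpha_\lambda^2x+\alpha_\mu^2y+\alpha_{ij}^2E<1\ \Longrightarrow\ Exy<(1+x)(1+y)+E,\tag{8}$$
$$\alpha_m^2x+\alpha_{m'}^2y<1\ \Longrightarrow\ xy<1,\tag{9}$$
$$\alpha_m^2x+\alpha_{ij}^2E<1\ \Longrightarrow\ Ex<1+E.\tag{10}$$
Indeed, for $E>0$ the Cauchy–Schwarz inequality gives $\frac1{1+x}+\frac1{1+y}+\frac1E>1$ in (8). For $x>0$ it gives $\frac1{1+E}+\frac1x>1$ in (10). Implication (9) is the inequality of arithmetic and geometric means.

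## 4. The inertia criterion

**Proposition 4.1.** *Let positive numbers $\alpha_\lambda$ satisfy (7). Let $c_\lambda\ge0$ satisfy $\sum\alpha_\lambda^2c_\lambda<1$. Let $\xi\ne0$ lie in the kernel of $-N+\sum c_\lambda V_\lambda$. Then each of the following is impossible:*

(a) *$V_\lambda(\xi)=0$ for all $\lambda$;*

(b) *$V_\lambda(\xi)>0$ whenever $c_\lambda>0$.*

We first show how this implies the criterion.

*Proof of Theorem 1.2.* Subtract a constant so that $\min c=0$, and suppose $\Phi_c(U)<0$. By Lemmas 3.2 and 3.1, we may assume that $U$ is real and $\varepsilon<0$. Relabeling changes $Q_c$ only by a linear substitution and a sign.

By (4), $s>0$, and we scale to $s=1$. Then $t_0:=\sum\alpha_\lambda^2c_\lambda<1$. Increase the $\alpha_\lambda$ slightly so that they are all positive and this still holds.

Put $W=\max_\lambda V_\lambda/\alpha_\lambda^2$. By hypothesis, $Q_c\ge0$ on a five-dimensional subspace $\mathcal P$. Hence $t_0W-N\ge0$ on $\mathcal P$.

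We use the Lusternik–Schnirelmann theorem [12, Chapters 7–8]. The genus of a compact symmetric set is the least $k$ for which it has an odd continuous map into $\mathbb R^k\setminus\{0\}$. The sphere of $\mathbb R^k$ has genus $k$. For an even $C^1$ function on a sphere of genus at least $k$, the infimum of its maxima over subsets of genus at least $k$ is a critical value.

Apply this on the unit sphere of our nine-dimensional space, with $k=5$, to
$$F_{t,K}=\frac tK\log\sum_\lambda\exp(KV_\lambda/\alpha_\lambda^2)-N.$$
The minimax value is continuous in $t$. It is negative at $t=0$, because $N>0$ on the subspace $r=0$. It is nonnegative at $t=t_0$, because every set of genus at least five meets $\mathcal P$. So for some $t\in[0,t_0]$, the function $F_{t,K}$ has a critical point at level zero.

Let $K\to\infty$ along a subsequence. We obtain $t\le t_0$, a unit vector $\xi$ with $N(\xi)=tW(\xi)$, and a probability vector $\pi$ supported on the labels attaining $W(\xi)$. Moreover, $\xi$ is an eigenvector of
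$$-N+\sum_\lambda t\pi_\lambda\alpha_\lambda^{-2}V_\lambda .$$
The eigenvalue is $tW(\xi)-N(\xi)=0$.

If $W(\xi)>0$, this contradicts Proposition 4.1(b). If $W(\xi)\le0$, then $\sum V_\lambda(\xi)=-3tW(\xi)\ge0$. All $V_\lambda(\xi)$ then vanish, contradicting Proposition 4.1(a). ∎

## 5. Kernel vectors

We prove Proposition 4.1. The formulas of Section 3.2 are symmetric in the four indices, so we relabel freely.

With a multiplier $\nu$ for the relation $\sum r_i=\sum y_{ij}$, the kernel equations are
$$r_i-\nu=\gamma_i\beta_i+\sum_jE_{ij}e_{ji},\tag{$R_i$}$$
$$y_{ij}-\nu=\gamma_if_{ij}+\gamma_jf_{ji}+D_{ij}y_{kl}+E_{ij}(e_{ij}+e_{ji}).\tag{$L_{ij}$}$$
Their difference is
$$(1+\gamma_i+E_{ij})e_{ij}+\gamma_jf_{ji}+D_{ij}y_{kl}=E_{ik}e_{ki}+E_{il}e_{li}.\tag{$K_{ij}$}$$
Adding $(K_{jk})$, $(K_{kl})$ and $(K_{lj})$ gives
$$\tau_i+\sum_j(\gamma_j+D_{ij})y_{ij}=\sum_jE_{ij}e_{ij}.\tag{$K_i$}$$
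For $m=\{ij,kl\}$, add all four equations $(R)$ and subtract the equations $(L)$ of the four edges outside $m$. This gives
$$\begin{aligned}\tau_m+(\gamma_i+\gamma_j)y_{ij}&+(\gamma_k+\gamma_l)y_{kl}+\sum_{m'\ne m}D_{m'}\tau_{m'}\\&=E_{ij}(e_{ij}+e_{ji})+E_{kl}(e_{kl}+e_{lk}).\end{aligned}\tag{$M_m$}$$

### 5.1. Proof of (a)

Each matching has an edge with $y=0$. So $y$ vanishes on a star or on a triangle.

Suppose it vanishes on no star. We may assume $y_{23}=y_{24}=y_{34}=0$ and all $y_{1j}\ne0$. The equations $V_{jk}=0$ on the triangle allow us to assume $r_3=0$. Then $V_{13}=0$ gives $e_{13}=0$. Hence $V_1=2y_{12}y_{14}\ne0$, a contradiction.

So we may assume $y_{12}=y_{13}=y_{14}=0$. Then $V_1=0$ gives $r_1=\tau_1=0$. For $\{j,k,l\}=\{2,3,4\}$, equation $(K_{jk})$ becomes
$$(1+\gamma_j+E_{jk})e_{jk}=\gamma_ke_{kl}+E_{lj}e_{lj}.$$
Taking absolute values and summing cyclically shows that all these $e_{jk}$ vanish. Thus $r_2,r_3,r_4,y_{23},y_{24},y_{34}$ have a common value. By $(K_{21})$ it is zero, so $\xi=0$. ∎

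### 5.2. Signs under assumption (b)

Assumption (b) gives three rules.

- **(C1)** If $D_{ij}>0$, then $y_{ij}y_{kl}>0$.
- **(C2)** If $E_{ij}>0$, then $e_{ij}e_{ji}<0$. We draw an arrow $i\to j$ when $E_{ij}>0$ and $r_i>y_{ij}>r_j$.
- **(C3)** If $\gamma_i>0$ and $e_{ij}f_{ij}\ge0$, then $y_{ik}y_{il}>0$.

Replacing $\xi$ by $-\xi$ reverses all arrows.

**Lemma 5.1.** *There is an arrow.*

*Proof.* Suppose all $E_{ij}=0$.

Assume first that some $D_m>0$. For each such $m$, equation $(M_m)$ and (C1) give
$$0<|\tau_m|\le\sum D_{m'}|\tau_{m'}|,$$
where the sum is over $m'$ with $\tau_m\tau_{m'}<0$. So both signs occur among these matchings, and one sign occurs exactly once, say at $m$. Combining the inequalities gives $D_m\sum_{m'\ne m}D_{m'}\ge1$. This contradicts (9), applied with the smaller $\alpha_{m'}$.

Now assume all $D_m=0$. By $(M_m)$, each matching has one edge with $y\ge0$ and the other with $y\le0$. Up to sign and relabeling, $y\ge0$ on the star at $1$ and $y\le0$ elsewhere. Put $S=\sum_jy_{1j}\ge0$.

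By $(K_1)$, $\tau_1\le0$, so $r_1\ge S$ and $f_{1j}\le0$. By $(K_{j1})$, $r_j\ge y_{1j}$. Hence
$$2S\le\sum r_i=\sum y_{ij}\le S.$$
This forces $\xi=0$. ∎

**Lemma 5.2.** *Let $i\to j$ and $y_{ij}\le0$. Then $\gamma_if_{ij}>E_{ij}|e_{ji}|$. If also $j\to k$, then $y_{jl}<0$ and $0<f_{jk}<-e_{jl}$.*

*Proof.* We use induction on the arrows, in increasing order of $y$.

If $j\to k$, then $y_{jk}<y_{ij}$, so $\gamma_jf_{jk}>E_{jk}|e_{kj}|$. By (C3), $y_{ij}$ and $y_{jl}$ are both negative. By (6), $e_{jl}$ and $e_{ji}$ are both less than $-f_{jk}$. Thus there is no arrow $j\to l$, and $E_{jk}|e_{kj}|<\gamma_j|e_{ji}|$.

Equation $(K_{ji})$ reads
$$\gamma_if_{ij}=(1+\gamma_j+E_{ij})|e_{ji}|-D_{ij}y_{kl}+E_{jk}e_{kj}+E_{jl}e_{lj}.$$
Here $D_{ij}y_{kl}\le0$ by (C1), and arrows entering $j$ contribute positively. The only possible negative term was just bounded by $\gamma_j|e_{ji}|$. ∎

Call $i\to j$ *good* if $y_{ij}\le0$ and $y_{ik},y_{il}>0$.

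**Lemma 5.3.** *Either $\xi$ or $-\xi$ has a good arrow. If $1\to2$ is good, then:*

(i) *either $\gamma_2f_{21}<0$ or $D_{12}y_{34}<0$, and the first inequality implies $y_{23},y_{24}<0$;*

(ii) *$\beta_1>0$, $e_{13},e_{14}<0$, and $E_{13}=E_{14}=0$;*

(iii) *no arrow leaves $2$.*

*Proof.* Up to sign, some arrow has $y\le0$. Among such arrows let $1\to2$ have the largest $y$. Lemma 5.2 and (C3) give $y_{13}y_{14}>0$.

If both factors were negative, then $\tau_1=y_{13}+y_{14}-e_{12}<0$. Equation $(K_1)$ would force an arrow $k\to1$, with $y_{12}<y_{1k}<0$. This contradicts the choice of the arrow. So $1\to2$ is good.

Now let $1\to2$ be any good arrow. By (C3), $e_{1k}f_{1k}<0$ for $k=3,4$. No arrow $k\to1$ exists, since Lemma 5.2 for $-\xi$ would make both factors negative. Then $(K_{12})$ gives the alternative in (i). If $\gamma_2f_{21}<0$, then (C3) and
$$y_{23}+y_{24}=y_{12}+e_{21}+f_{21}<0$$
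complete the proof of (i).

For (ii), suppose $\beta_1<0$. Then $e_{13},e_{14}>0$. Equation $(R_1)$ gives $\nu>r_1$, and $(K_{1k})$ gives $\gamma_kf_{k1}<0$ for $k=3,4$.

Among the vertices with $\beta_j>0$, choose one with the smallest $r_j$. Then $r_j<r_1$. This is clear for $j=2$, and otherwise $r_j<\tau_j<y_{1j}<r_1$. So $(R_j)$ forces an arrow $j\to j'$ with $j'\ne1$. By minimality, $\beta_{j'}\le0$. Hence $e_{jj'}f_{jj'}>0$ and $e_{j'j}f_{j'j}>0$.

Let $k=j$ if $j\ne2$, and $k=j'$ otherwise. Then $k\in\{3,4\}$ and $e_{k1},f_{k1}<0$. Rule (C3) applies at $k$ to the two edges $k1$ and $jj'$. It gives $y_{2k}>0$ and $y_{34}>0$, contradicting (i). Thus $\beta_1>0$, and (ii) follows.

For (iii), suppose $2\to3$. Lemma 5.2 gives $y_{24}<0$, so $D_{24}=0$. It also gives $e_{24}<0$ and $E_{23}|e_{32}|<\gamma_2|e_{24}|$. By (6),
$$f_{42}=e_{13}+e_{32}-f_{23}<0.$$
Hence the left side of $(K_{24})$ is less than $E_{23}e_{32}$, while its right side is greater. ∎

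### 5.3. The estimate for a good arrow

For a good arrow $1\to2$, with $m=\{12,34\}$, write
$$E=E_{12},\quad D=D_m,\quad G=\gamma_2+D,\quad Y=-y_{12},\quad Z=-y_{34},$$
$$e=e_{12},\quad f=f_{12},\quad e'=-e_{21},\quad f'=-f_{21},\quad X=Ee'-\gamma_1Y.$$
By Lemma 5.3, equations $(K_1)$, $(K_{21})$ and $(K_{12})$ give
$$\begin{gathered}(1+G)Y\ge f-Ee,\qquad\gamma_1f\ge(1+\gamma_2+E)e'+DZ,\\(1+\gamma_1+E)e=\gamma_2f'+DZ.\end{gathered}\tag{11}$$

Call $\theta\in(0,1]$ a *share* of the arrow if
$$(\alpha_1^2\gamma_1+\alpha_{12}^2E)/\theta+\alpha_2^2\gamma_2+\alpha_m^2D<1.$$
Put $\hat\gamma=\gamma_1/\theta$ and $\hat E=E/\theta$. Since $\theta\le1$, (11) implies
$$(1+G)Y\ge\frac{(1+\gamma_2+\hat E)e'+DZ}{\hat\gamma}-\frac{\hat E(\gamma_2f'+DZ)}{1+\hat\gamma+\hat E}.\tag{12}$$

Apply (8) to $(\hat\gamma,G,\hat E)$, using the smaller of $\alpha_2$ and $\alpha_m$. Its conclusion has the two equivalent forms
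$$\frac{1+G+\hat E}{\hat\gamma}>\frac{(1+G)\hat E}{1+\hat\gamma},\qquad\frac{\hat EG}{1+\hat\gamma+\hat E}<\frac{1+G}{1+\hat\gamma}.\tag{13}$$
Consequently, whenever $\gamma_2f'+DZ\le GH$ with $H>0$,
$$X<\theta\big(Y+H+\kappa(e'-Z)\big),\qquad\kappa=\frac{(1+\hat\gamma)D}{\hat\gamma(1+G)}.\tag{14}$$

### 5.4. Proof of (b)

Fix a good arrow $1\to2$.

**Case 1: $D=0$.** By Lemma 5.3(i), $y_{23},y_{24}<0$. Hence all $D_m$ vanish by (C1). Every arrow $k\to2$ is good, by Lemma 5.2 and (C3).

Choose numbers $\theta_k$ of sum one, proportional to $\alpha_k^2\gamma_k+\alpha_{k2}^2E_{k2}$. They are shares of these arrows. Apply (14) with $H=-f_{2k}$, which is positive by (11). It gives $X_k<-\theta_k\tau_2$. But $(K_2)$ gives $-\tau_2\le\sum_kX_k$, a contradiction.

**Case 2: $D>0$.** Now $Y,Z>0$.

There is no arrow $k\to2$ with $k\in\{3,4\}$. If such an arrow had $y_{2k}\le0$, then Lemma 5.2 and (C3) would give $y_{1k}y_{34}>0$, which is false. If it had $y_{2k}>0$, the same statements would make $2\to k$ good for $-\xi$. Lemma 5.3(ii) would then give $E_{12}=0$.

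So the only possible second arrow joins $3$ and $4$. It is good by Lemma 5.2 and (C3). Put $\varphi=Ee$. Put $\tilde\varphi=E_{34}e_{kl}$ if there is a second arrow $k\to l$, and $\tilde\varphi=0$ otherwise.

**Claim.** *Suppose $e'>Z$, and either $\gamma_2=0$ or $f'<e'$. Then the second arrow exists and $f+e'-Z\le\tilde\varphi$.*

By the definitions, $f+e'-Z=e_{32}+e_{42}$. If $\gamma_2=0$, then $(K_{k2})$ gives $(1+\gamma_k)e_{k2}\le E_{34}e_{lk}$ for $\{k,l\}=\{3,4\}$. The claim follows.

Otherwise $\beta_2=e'-f'>0$, and $(R_2)$ gives $\nu<r_2=-Y-e'<y_{34}$. Since $\beta_1>0$, we may assume $\beta_4<0$. Then $4$ is not the tail of a good arrow. So $r_4<y_{34}$, either because $3\to4$ or by $(R_4)$. Thus $e_{43},f_{43},e_{41}<0$.

By (6), $y_{24}<0$ and $e_{42}>0$. Rules (C3) and (C1) give $\gamma_4=D_{24}=0$. Equations $(L_{24})$ and $(K_{42})$ become
$$(1+\gamma_2)f_{24}=\tau_2-\nu>0,\qquad e_{42}+\gamma_2f_{24}=E_{34}e_{34}.$$
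Hence $3\to4$ and $e_{42}<\tilde\varphi$. Also $e_{32}<0$ by Lemma 5.3(ii). This proves the claim.

**Case 2a: every arrow $i\to j$ has $\gamma_jf_{ji}\ge0$.** Label the second arrow, if there is one, $3\to4$. Choose $\theta,\tilde\theta,\theta_0$ of sum one, proportional to
$$\alpha_1^2\gamma_1+\alpha_{12}^2E,\qquad\alpha_3^2\gamma_3+\alpha_{34}^2E_{34},\qquad\sum_{m'\ne m}\alpha_{m'}^2D_{m'}.$$
If there is no second arrow, replace the middle quantity by zero. Then $\theta$ and $\tilde\theta$ are shares of the arrows present.

Put $T=Y+Z$. We show that
$$X<\theta T+\tilde\varphi.\tag{15}$$
If $e'\le Z$, this follows from (14) with $H=Z$. Otherwise the claim gives $f+e'-Z\le\tilde\varphi$.

If $\gamma_1\ge D$, then $\kappa\le1$, and (14) again suffices. If $\gamma_1<D$, then (11) gives
$$(1+E)e'+DZ<Df\le D(\tilde\varphi+Z-e').$$
So $(1+E)e'<D\tilde\varphi$. By (10), $Ee'<\tilde\varphi$, which proves (15).

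Symmetrically, the second arrow satisfies $\tilde X\le\tilde\theta T+\varphi$. If it is absent, this holds with $\tilde X=0$.

For $m'\ne m$ with $D_{m'}>0$, both edges of $m'$ have $y>0$. So $(M_{m'})$ gives $\tau_{m'}\le DT$. Also (9) gives $D\sum_{m'\ne m}D_{m'}\le\theta_0$. Now $(M_m)$ yields
$$T\le X+\tilde X-\varphi-\tilde\varphi+\sum_{m'\ne m}D_{m'}\tau_{m'}<T,$$
a contradiction.

**Case 2b: some arrow, say $1\to2$, has $\gamma_2f'>0$.** Then $y_{23},y_{24}<0$. So there is no second arrow, and $D_{m'}=0$ for $m'\ne m$. Take $\theta=1$ and put $g=1+\gamma_1$. Equations $(K_2)$ and $(M_m)$ give
$$(g+D)Y\le Ee'-f',\qquad gY\le Ee'-Z.\tag{16}$$
If $Z\ge e'$, this contradicts (14) with $H=\max(f',Z)$. So $Z<e'$, and the claim gives $e'\le f'$. In particular $E>1$.

Put
$$\rho=\frac1{\gamma_1}-\frac E{g+E},\qquad R=\frac{1+E}{\gamma_1}+\gamma_2\rho,\qquad S=\frac{E\gamma_2}{g+E}.$$
Then (12) and (13) give
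$$(1+G)Y\ge Re'-S(f'-e')+D\rho Z,$$
$$g(R+D\rho)>(1+G)(E-1),\qquad gGS/\gamma_2<1+G.$$

If $\rho\le0$, then $D\rho Z\ge D\rho e'$. These inequalities then give $gY>Ee'-f'$, contradicting (16).

If $\rho>0$, put $P=g+gD\rho/R$. Since $\gamma_2\rho\le R$, we have $P\gamma_2\le gG$. Dropping the term $D\rho Z$ and multiplying by $P$ gives $PY>Ee'-f'$. Finally, $E>1$ implies
$$\frac E{\gamma_1}+\frac{Eg}{g+E}>1.$$
Hence $g\rho\le(1+E)/\gamma_1\le R$, and so $P\le g+D$. This again contradicts (16).

This completes the proof of Proposition 4.1. ∎

## Appendix: Inequalities for orthogonal minors

For $\psi:\mathbb F_2^3\to\mathbb R$ define
$$Z_u=\sum_x(-1)^{u\cdot x}\psi_x^2,\qquad X_v=\sum_x\psi_x\psi_{x+v},$$
$$3\varepsilon(\psi)=\sum_{u\ne0}Z_u^2+\sum_{v\ne0}X_v^2-\|\psi\|^4.$$

**Lemma A.1.** *Let $u,u'$ be distinct nonzero vectors orthogonal to $v\ne0$. Then*
$$-\varepsilon(\psi)\le X_v^2+2|X_v|(|Z_u|+|Z_{u'}|)+2|Z_uZ_{u'}|.$$
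*The same holds with $X$ and $Z$ interchanged.*

*Proof.* The Walsh transform interchanges $X$ and $Z$, and $\mathrm{GL}_3(\mathbb F_2)$ is transitive on the triples $(u,u',v)$. So it suffices to treat one triple.

Identify $\mathbb F_2^2$ with $\{0,1,2,3\}$, and write $\psi_{(k,\eta)}=(p_k+(-1)^\eta q_k)/2$. For a character $\chi$ of $\mathbb F_2^2$ and $\{a,b,c\}=\{1,2,3\}$,
$$\begin{gathered}Z_{(\chi,1)}=\sum_k\chi(k)p_kq_k,\qquad Z_{(\chi,0)}=\tfrac12\sum_k\chi(k)(p_k^2+q_k^2),\\ X_{(c,\eta)}=p_0p_c+p_ap_b+(-1)^\eta(q_0q_c+q_aq_b).\end{gathered}\tag{17}$$
Also $\mu:=X_{(0,1)}=(\|p\|^2-\|q\|^2)/2$. Expanding gives
$$\varepsilon=\mu^2+2\sum_kp_k^2q_k^2+4p_0p_1p_2p_3+4q_0q_1q_2q_3.$$

Let $C_j+\mathrm iS_j$, for $j=1,\dots,4$, be half the squares of
$$p_0+\mathrm ip_1,\qquad p_2+\mathrm ip_3,\qquad q_0+\mathrm iq_1,\qquad q_2+\mathrm iq_3.$$
Let $x_j$ be their moduli. Put $P=x_1-x_3$ and $P'=x_4-x_2$, so that $\mu=P-P'$. Take $v=(0,1)$ and
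$$Z_u,\,Z_{u'}=(C_1+C_3)\pm(C_2+C_4).$$
With $\Sigma=2(S_1+S_2)^2+2(S_3+S_4)^2$, the formula for $\varepsilon$ becomes
$$-\varepsilon=\mu^2+4PP'-Z_u^2-Z_{u'}^2-\Sigma.$$

Put $g=\max(|C_1+C_3|,|C_2+C_4|)$, so that $|Z_u|+|Z_{u'}|=2g$. We must show
$$4PP'-4g^2-4g|P-P'|\le\Sigma.$$
This is clear if $PP'\le0$. Otherwise we may assume $P\ge P'>0$ by symmetry. The left side is then $4(P+g)(P'-g)$, so we may also assume $P'>g$.

Put $\delta=|S_1|-|S_3|$ and $\delta'=|S_4|-|S_2|$. The triangle inequality gives $\delta\ge\sqrt{P^2-g^2}$ and $\delta'\ge\sqrt{P'^2-g^2}$. Therefore
$$\Sigma\ge(\delta+\delta')^2\ge4\sqrt{(P^2-g^2)(P'^2-g^2)}\ge4(P+g)(P'-g).\qquad∎$$

*Proof of Lemma 3.3.* Changing the sign of a row, assume $\det U=1$. Index the coordinates by $0,1,2,3$. Write $Ux=px\bar q$ with unit quaternions $p,q$, and let $O(p),O(q)\in\mathrm{SO}(3)$ be the associated rotations.

The diagonal entries of $U$ are the four numbers $Z_{(\chi,1)}$. For $a,b\in\{1,2,3\}$, the minor with rows $\{0,a\}$ and columns $\{0,b\}$ is $(O(p)_{ab}+O(q)_{ab})/2$. With the complementary columns it is $\pm(O(p)_{ab}-O(q)_{ab})/2$.

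The minors defining $w_m$ are therefore the $Z_{(\chi,0)}$ with $\chi$ nontrivial. The six minors defining $w_{ij}$ involve the pairs $(a,b)$ of one cyclic orientation. For these pairs, $O(p)_{ab}=2(p_ap_b\pm p_0p_c)$ with a common sign. Changing the signs of both $p_0$ and $q_0$ in (17) if necessary, the edges $\{0,c\}$ and $\{a,b\}$ have weights $X_{(c,0)}^2$ and $X_{(c,1)}^2$.

Finally, $X_{(0,1)}=0$ and $\|\psi\|=1$. Hence $\varepsilon(\psi)$ is the number $\varepsilon$ in (4).

The three nonzero vectors orthogonal to the label of an edge are the labels of its two endpoints and of its matching. Those orthogonal to $(0,1)$ label the three matchings. Lemma A.1 now gives the first two inequalities in (7). Its interchanged form, applied to a matching, one of its edges and $(0,1)$, gives the third. ∎

## References

[1] V. Asiryan (2026). A proof of the Marcus–de Oliveira conjecture for real normal matrices of order four. arXiv:2612.28466.

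[2] N. Bebiano, J. K. Merikoski and J. da Providência (1987). On a conjecture of G. N. de Oliveira on determinants. *Linear Multilinear Algebra* **20** 167–170.

[3] S. W. Drury (1992). A counterexample to a question of Merikoski and Virtanen on the compounds of unitary matrices. *Linear Algebra Appl.* **168** 251–257.

[4] S. W. Drury (2004). The external vertices conjecture in case $n=4$. *Electron. J. Linear Algebra* **11** 180–191.

[5] S. W. Drury (2006). Essentially Hermitian matrices revisited. *Electron. J. Linear Algebra* **15** 285–296.

[6] M. Fiedler (1971). Bounds for the determinant of the sum of Hermitian matrices. *Proc. Amer. Math. Soc.* **30** 27–31.

[7] S. Holden (2026). MI-05: A fourteen-term identity and a sharp orthogonal obstruction bound. OpenProblemsInNLA working report.

[8] H. Huang (2026). The Marcus–de Oliveira conjecture for one spectrum on a circle or a line. arXiv:2612.30246.

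[9] M. Marcus (1973). Derivations, Plücker relations, and the numerical range. *Indiana Univ. Math. J.* **22** 1137–1149.

[10] J. K. Merikoski and A. Virtanen (1989). Some notes on de Oliveira's determinantal conjecture. *Linear Algebra Appl.* **121** 345–352.

[11] G. N. de Oliveira (1982). Normal matrices (research problem). *Linear Multilinear Algebra* **12** 153–154.

[12] P. H. Rabinowitz (1986). *Minimax Methods in Critical Point Theory with Applications to Differential Equations*. CBMS Regional Conference Series **65**. Amer. Math. Soc., Providence.

[13] Ya. N. Shitov (2025). A further sufficient condition for the determinantal conjecture. *Izv. Math.* **89** 862–869.

[14] D. Zheng (2026). The Marcus–de Oliveira conjecture for $n=4$. Preprint, doi:10.13140/RG.2.2.36790.25923.
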